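# The renormalisation group of multiple zeta values in all depths, and its sharp form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard, Manchon, Singer and Zhao proved that a group $T$ acts freely and transitively on the quasi-shuffle renormalisations of multiple zeta values, and described $T$ up to depth three. We determine $T$ in every depth. We then show that $T$ is too large, because meromorphic continuation prescribes more values than the non-singular ones. The renormalisations that respect these further values form a torsor under an explicit subgroup $T^\flat$, which has infinite codimension in every depth $\ge2$. This is optimal: a character lies in the smaller torsor if and only if each finite set of its values comes from analytic regularisation and minimal subtraction. We give explicit equations for the torsor and a closed formula at non-positive arguments.

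## 1. Introduction

### 1.1 Setting and known results

A *word* is a finite sequence $w=(k_1,\dots,k_n)$ of integers. It has depth $\ell(w)=n$ and weight $|w|=k_1+\dots+k_n$, and we put $d(w)=\ell(w)-|w|$. Its *content* is its multiset of letters. A *character* is a complex character of the quasi-shuffle Hopf algebra on these words. We identify a linear form $A$ on words with the non-commutative series $\sum_w A(w)\,y_{k_1}\cdots y_{k_n}$, so that convolution becomes multiplication.

The function $\zeta(s_1,\dots,s_n)=\sum_{m_1>\dots>m_n>0}m_1^{-s_1}\cdots m_n^{-s_n}$ continues meromorphically to $\mathbb C^n$. By [AET], its polar hyperplanes are $s_1+\dots+s_i\in\Sigma_i$, where
$$\Sigma_1=\{1\},\qquad \Sigma_2=\{2,1,0,-2,-4,\dots\},\qquad \Sigma_i=\mathbb Z_{\le i}\quad(i\ge3).$$
A non-empty word is *non-singular* if it lies on none of them. Let $X$ be the set of characters that agree with $\zeta$ on non-singular words, and $T$ the group of characters that vanish on them.

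Manchon and Paycha [MP] constructed an element of $X$. Different values at negative arguments were obtained by Guo and Zhang [GZ], who raised the question of dependence on the regularisation, and by Ebrahimi-Fard, Manchon and Singer [EMS].

The best previous structural result is that of Ebrahimi-Fard, Manchon, Singer and Zhao [EMSZ]: **$T$ acts freely and transitively on $X$**. They also show that $T$ is pro-unipotent, with Lie algebra dual to the infinite-dimensional space
$$W'=\frac{\text{span of the non-empty words}}{\text{span of the non-singular words and the proper shuffle products}}.$$
Here a proper shuffle product is one of two non-empty words. They describe $W'$ in depth $\le3$ and leave higher depths open.

Later work compares shuffle and quasi-shuffle renormalisations [Ko], gives Laurent-type expansions at integer points [Sa], and studies a symmetrised multiple zeta function that is entire [Km, OY]. To my knowledge, $T$ has not been determined beyond depth three, and it was not known which elements of $X$ come from regularisations.

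### 1.2 The group $T$ in all depths

Put
$$\Pi_1=\{1\},\qquad \Pi_n=\{n,n-2,n-4,\dots\}\quad(n\ge2).$$
For $P\in\{\Sigma,\Pi\}$, call a non-empty word $w$ a *$P$-word* if $|w|\in P_{\ell(w)}$. Fix any total order on $\mathbb Z$, and let $\mathrm{Lyn}_P$ be the set of Lyndon $P$-words.

**Theorem A.** *The group $T$ consists of the characters that vanish on every non-empty word that is not a $\Sigma$-word. The set $\mathrm{Lyn}_\Sigma$ is a basis of $W'$. Evaluation is a bijection $X\to\mathbb C^{\mathrm{Lyn}_\Sigma}$.*

Thus in depth $n\ge3$ the free parameters are the values at the Lyndon words of weight at most $n$. The theorem also corrects the depth-two list in the arXiv version of [EMSZ, Prop. 5.4(ii)]. That list contains $(1,-2)$, whose class is zero because $(-2,1)$ is non-singular.

### 1.3 The sharp torsor theorem

For a composition $\mathbf i=(i_1,\dots,i_r)$ of $n$, the *contraction* $\mathbf i[w]$ is obtained by adding up consecutive blocks of $w$ of lengths $i_1,\dots,i_r$. Composition with Hoffman's exponential [H] is the operation
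$$\widehat\alpha(w)=\sum_{\mathbf i}\frac{\alpha(\mathbf i[w])}{i_1!\cdots i_r!}.$$
It is a group isomorphism from characters to *shuffle characters*, that is, characters for the shuffle product. Its inverse is again a rational combination of contractions.

The same formula defines meromorphic functions $Z=\widehat\zeta$. For example, $Z(s_1,s_2)=\zeta(s_1,s_2)+\frac12\zeta(s_1+s_2)$. Write $s_\sigma=(s_{\sigma(1)},\dots,s_{\sigma(n)})$.

**Definition.** A character $\alpha$ is *fully compatible* with meromorphic continuation if the following holds. Whenever a combination $F(s)=\sum_{\sigma\in S_n}\mu_\sigma Z(s_\sigma)$ with constant coefficients is holomorphic at $k\in\mathbb Z^n$, we have
$$\sum_\sigma \mu_\sigma\,\widehat\alpha(k_\sigma)=F(k).$$
Let $X^\flat$ be the set of these characters. Let $T^\flat$ be the group of characters $\phi$ such that $\widehat\phi-1$ is supported on $\Pi$-words.

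Contractions of non-singular words are non-singular, since $\Sigma_1\subset\Sigma_2\subset\cdots$. Hence $X^\flat\subset X$.

For example, we shall see that $Z(s_1,s_2)$ is holomorphic at $(2,-1)$. Since $Z(s,-1)=\frac12\zeta(s-2)$, every $\alpha\in X^\flat$ satisfies $\alpha(2,-1)+\frac12\alpha(1)=-\frac14$. On $X$, these two values are independent by Theorem A.

An *analytic regularisation* $\mathcal R$ replaces each summand $m^{-k}$ by a finite sum $\sum_j a_{k,j}(\lambda)\,m^{-k-\epsilon_{k,j}(\lambda)}$. The pairs $(a_{k,j},\epsilon_{k,j})$ consist of holomorphic germs at $\lambda=0$, subject to two conditions:

* $\epsilon_{k,j}(0)=0$ and $\sum_j a_{k,j}(0)=1$;
* no non-empty finite sum of the $\epsilon$'s, with repetitions allowed, vanishes identically.

These data define a shuffle character with values in meromorphic germs:
$$\Phi(k_1,\dots,k_n)=\sum_{j_1,\dots,j_n}\Big(\prod_i a_{k_i,j_i}\Big)\,Z(k_1+\epsilon_{k_1,j_1},\dots,k_n+\epsilon_{k_n,j_n}).\tag{1}$$
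By [CK] there are unique shuffle characters $\Phi_\pm$ with $\Phi_-\Phi=\Phi_+$, where $\Phi_+$ is holomorphic and $\Phi_--1$ has coefficients in $\lambda^{-1}\mathbb C[\lambda^{-1}]$. For $w\neq\emptyset$, the germs $-\Phi_-(w)$ and $\Phi_+(w)$ are the polar and regular parts of
$$\Phi(w)+\sum_{uv=w,\ u,v\ne\emptyset}\Phi_-(u)\Phi(v).\tag{2}$$
*Minimal subtraction* gives the character $\alpha_{\mathcal R}$ with $\widehat\alpha_{\mathcal R}=\Phi_+|_{\lambda=0}$. The single pair $(1,\lambda)$ for every $k$ gives the Manchon–Paycha character, which we denote by $\alpha_0$.

Finally, let $\zeta_N$ be the nested sum truncated at $m_1\le N$, and let $H_N=\widehat{\zeta_N}$. Each $H_N(w)$ has an asymptotic expansion in the monomials $x^m(\log x+\gamma)^l$, where $x=N+\frac12$ and $\gamma$ is Euler's constant. Let $\kappa(k_1,\dots,k_n)$ be $(-1)^n$ times the constant term ($m=l=0$) of $H_N(k_n,\dots,k_1)$, and put $\kappa(\emptyset)=1$.

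**Theorem B.** *For a character $\alpha$, the following are equivalent.*

1. *$\alpha\in X^\flat$.*
2. *$\alpha\in T^\flat\alpha_0$.*
3. *For every finite set of words there is an analytic regularisation $\mathcal R$ with $\alpha=\alpha_{\mathcal R}$ on that set.*
4. *$\alpha(k)=\zeta(k)$ for all $k\ne1$, and $\sum_{uv=w}\widehat\alpha(u)\kappa(v)=0$ whenever $d(w)\notin\{0,2,4,\dots\}$.*

*In particular, $T^\flat$ acts freely and transitively on $X^\flat$. Evaluation is a bijection $X^\flat\to\mathbb C^{\mathrm{Lyn}_\Pi}$. All values of $\alpha\in X^\flat$ lie in the $\mathbb Q$-algebra generated by the classical multiple zeta values and the values of $\alpha$ on $\mathrm{Lyn}_\Pi$.*

So every parameter of Theorem A whose weight and depth have opposite parity disappears. By condition 3, no further reduction is possible: no proper subgroup of $T^\flat$ that is closed under pointwise convergence has an orbit containing all the $\alpha_{\mathcal R}$.

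**Theorem C.** *(a) The restrictions of elements of $X^\flat$ to words with non-positive letters are exactly those given by*
$$\widehat\alpha=\exp\Big(\sum_{a\ge1}\zeta(-a)\,y_{-a}+\xi\Big)\exp\Big(-\frac{y_0}{2}\Big),$$
*where $\xi$ is any Lie series in $y_0,y_{-1},\dots$ supported on words of depth $\ge2$ with $d(w)$ even.*

*(b) On words with negative letters, the Guo–Zhang character and all characters of [EMS] are restrictions of elements of $X^\flat$.*

Consequently, all three constructions satisfy the parity relation $\widehat\alpha(w)=0$ for every word with negative letters and odd $d(w)$. In depth three it reads
$$\alpha(a,b,c)=-\tfrac12\alpha(a+b,c)-\tfrac12\alpha(a,b+c)\qquad(a,b,c<0,\ a+b+c\text{ even}).$$
By Theorem A, this fails for a general element of $X$.

**Sources of ideas.** Lemma 2 uses the Sparre Andersen–Spitzer device of cutting a walk at its maximum. Lemma 3 uses the standard fact that a symmetric difference scheme has an even expansion in the step size. Reflection symmetries of the same kind underlie Komori's theorem [Km] and Bouillot's work on multiple Bernoulli polynomials. Regularising through Hoffman's exponential is due to [MP].

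## 2. Proof of Theorem A

We use the following standard facts [R]. A *Lie series* is a series whose component of each content is a Lie polynomial.

* (Ree) A series without constant term is a Lie series if and only if it vanishes on proper shuffle products. The shuffle characters are the exponentials of Lie series.
* (Radford) The Lyndon words form a $\mathbb Q$-basis of the span of non-empty words modulo proper shuffle products.
* The space of multilinear Lie polynomials in $n$ letters has dimension $(n-1)!$.
* (Poincaré–Birkhoff–Witt) For a Lie subalgebra $\mathfrak p\subset\mathfrak f$, we have $\mathfrak f\cap\mathfrak p\,U(\mathfrak f)=\mathfrak p$.

For $P\in\{\Sigma,\Pi\}$ we have $P_m+P_n\subset P_{m+n}$. Hence the Lie series supported on $P$-words form a Lie algebra $\mathfrak g_P$. The group $G_P=\exp\mathfrak g_P$ consists of the shuffle characters $\phi$ with $\phi-1$ supported on $P$-words. In particular $\widehat{T^\flat}=G_\Pi$.

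**Lemma 1.** *For any character $\beta$, evaluation is a bijection from $\{\alpha:\widehat\alpha\in G_P\widehat\beta\}$ to $\mathbb C^{\mathrm{Lyn}_P}$.*

*Proof.* Being a $P$-word depends only on the content. By the theorems of Ree and Radford, $\xi\in\mathfrak g_P$ is therefore determined by its values on $\mathrm{Lyn}_P$, and these values are arbitrary. If $\widehat\alpha=\exp(\xi)\widehat\beta$, then $\alpha(w)-\xi(w)$ depends only on $\beta$ and on values of $\xi$ in depth less than $\ell(w)$. So we can solve uniquely for $\xi$, depth by depth. ∎

**Lemma 2.** *A non-empty word that is not a $\Sigma$-word is a rational combination of non-singular words and proper shuffle products.*

*Proof.* In depth one, such a word is non-singular. In depth two, it is non-singular unless it is $(1,b)$. In that case $b\ne1$, so $(b,1)$ is non-singular, and $(1,b)+(b,1)$ is a shuffle product.

In depth $\ge3$ the hypothesis says $d(w)<0$. Write $w=uv$, where $u$ is the longest prefix, possibly empty, on which $d$ is maximal. Then $v$ is non-empty, and $d(v')<0$ for every non-empty prefix $v'$ of $v$. We use lexicographic induction on the pair $(d(u),\ell(u))$, among the finitely many rearrangements of $w$.

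If $u$ is empty, then $w$ is non-singular. Otherwise consider the shuffle product of $u$ and $v$. A prefix of any term is an interleaving of prefixes $u'$ of $u$ and $v'$ of $v$. Its $d$-value is $d(u')+d(v')\le d(u)$, with equality only if $v'$ is empty. Hence every interleaving other than the concatenation $uv$ has a strictly smaller pair. This completes the induction. ∎

*Proof of Theorem A.* No non-singular word is a $\Sigma$-word, and shuffle products are homogeneous for content. Lemma 2 and Radford's theorem therefore give the basis of $W'$.

Non-singular words are stable under contraction, so $\widehat T$ consists of the shuffle characters that vanish on them. They are also stable under taking non-empty prefixes. Hence the series that vanish on them and on $\emptyset$ form a right ideal, closed under coefficientwise limits. So $\phi\in\widehat T$ if and only if $\log\phi$ vanishes on non-singular words. By Lemma 2 this means $\log\phi\in\mathfrak g_\Sigma$. Thus $\widehat T=G_\Sigma$.

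The non-empty words that are not $\Sigma$-words are also stable under contraction, which gives the stated description of $T$. Since $X$ is one $T$-orbit [EMSZ], Lemma 1 gives the last assertion. ∎

## 3. The poles of $Z$

We multiply functions of complex tuples by the same rule as series:
$$(FG)(s_1,\dots,s_n)=\sum_{i=0}^nF(s_1,\dots,s_i)\,G(s_{i+1},\dots,s_n).$$
For a tuple $s$ of length $n$, write $|s|=s_1+\dots+s_n$ and put $E_h(x)(s)=h^nx^{-|s|}/n!$. Then
$$E_h(x)^{-1}=E_{-h}(x),\qquad H_N=E_1(N)\cdots E_1(1).$$
Moreover $H_N\to Z$ when all $\operatorname{Re}s_i>1$. Each $E_1(m)$ satisfies the shuffle relations, hence so does $Z$.

**Lemma 3.** *The poles of $Z(s_1,\dots,s_n)$ are at most simple and lie on the hyperplanes $s_1+\dots+s_i=p$ with $p\in\Pi_i$. The residue along such a hyperplane is*
$$\rho_p(s_1,\dots,s_i)\,Z(s_{i+1},\dots,s_n),\tag{3}$$
*where the rational function $\rho_p$ is the residue of $Z(s_1,\dots,s_i)$ along it.*

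*Proof.* **Formal solution.** We seek a formal series
$$R(x,h)(s)=\sum_{j\ge0}r_j(s)\,h^jx^{n-|s|-j},\qquad R(x,h)(\emptyset)=1,$$
which satisfies, after expansion in powers of $h$,
$$R(x-\tfrac h2,h)=R(x+\tfrac h2,h)\,E_h(x).\tag{4}$$
The coefficient of $h^{j+1}$ in (4) expresses $(|s|-n+j)\,r_j(s)$ as a combination, with polynomial coefficients, of

* the $r_{j'}(s)$ with $j'<j$, and
* the $r_{j'}(s_1,\dots,s_i)$ with $i<n$ and $j'\le j$.

So there is a unique solution, and the $r_j$ are rational.

Since $E_{-h}=E_h^{-1}$, the series $R(x,-h)$ also solves (4). Hence **$r_j=0$ for odd $j$**. By the recursion, the denominator of $r_j$ for $j<J$ divides
$$q_J(s)=\prod_{i=1}^n\ \prod_{0\le l<J,\ l\text{ even}}(s_1+\dots+s_i-i+l).$$

**Comparison with $Z$.** Let $R_J(x)$ be the sum of the terms with $j<J$, evaluated at $h=1$. Put
$$Y_N=R_J(N+\tfrac12)H_N,\qquad \Delta_N=R_J(N-\tfrac12)-R_J(N+\tfrac12)E_1(N).$$
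Then $Y_{N-1}-Y_N=\Delta_NH_{N-1}$.

Let $s$ range over a large ball. Below, $C$ denotes constants that depend only on the ball and on $n$. By homogeneity, $q_J(s)\Delta_N(s)$ is $N^{n-|s|}$ times a holomorphic function of $(s,1/N)$. By (4), that function vanishes to order at least $J$ in $1/N$. Also $H_N=O(N^C)$.

So for large $J$ the functions $q_JY_N$ converge uniformly on the ball. Where all $\operatorname{Re}s_i>1$, the limit is $q_JZ$. By analytic continuation,
$$q_J(s)\,\big(Z-R_J(N+\tfrac12)H_N\big)(s)=O(N^{C-J}).\tag{5}$$
In particular $q_JZ$ is holomorphic on the ball.

**Residues.** Write $s=(u,v)$ with $u=(s_1,\dots,s_i)$, and take residues along $|u|=p=i-l$. Put $R'(v)=\operatorname{Res}R(u,v)$. The values of $R$ at proper prefixes of $u$ have no pole along this hyperplane. So $R'$ satisfies (4) as a function of $v$.

For $v=\emptyset$, this says that $\sum_j\operatorname{Res}r_j(u)\,h^jx^{l-j}$ is invariant under the shift of $x$ by $h$. Only the term $j=l$ can then be non-zero; write it as $\rho_p(u)h^l$. Now $R'-\rho_p(u)h^lR$ solves (4) and vanishes at $v=\emptyset$, so the recursion shows that it is zero. Therefore
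$$\operatorname{Res}Y_N(u,v)=\rho_p(u)\,\big(R_{J-l}(N+\tfrac12)H_N\big)(v).$$
Letting $N\to\infty$ with $J$ large gives (3).

For $i=1$, the number $\rho_p$ is the residue of the Riemann zeta function at $p$. So $\rho_1=1$, and the other hyperplanes $s_1=p$ are not poles. ∎

In depth two, for even $l\ge0$, the function $\rho_{2-l}$ is also the residue of $\zeta(s_1,s_2)$. The Euler–Maclaurin formula gives the familiar values [AET]
$$\rho_2=\frac1{s_1-1},\qquad \rho_{2-l}=\frac{B_l}{l!}\,s_1(s_1+1)\cdots(s_1+l-2)\quad(l=2,4,\dots).\tag{6}$$
None of these is identically zero.

Take non-commuting symbols $e_1,\dots,e_n$. For $I\subset[n]=\{1,\dots,n\}$, let $\mathcal M_I$ be the space of multilinear polynomials in the $e_i$ with $i\in I$. Let $\mathrm{Lie}_I\subset\mathcal M_I$ be the subspace of Lie polynomials. With $e_\sigma=e_{\sigma(1)}\cdots e_{\sigma(n)}$, put
$$\mathbf Z(s)=\sum_\sigma Z(s_\sigma)e_\sigma,\qquad \boldsymbol\rho_p(s)=\sum_\sigma\rho_p(s_\sigma)e_\sigma\quad(|s|=p).$$

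**Lemma 4.** *The values of $\mathbf Z$ span $\mathcal M_{[n]}$. For each $p\in\Pi_n$, the values of $\boldsymbol\rho_p$ span $\mathrm{Lie}_{[n]}$.*

*Proof.* The residue of $Z(s_\sigma)$ along $s_a=1$ is zero unless $\sigma(1)=a$, in which case it is $Z(s_{\sigma(2)},\dots,s_{\sigma(n)})$. By induction on $n$, the functions $Z(s_\sigma)$ are linearly independent. This is the first claim.

The second claim is clear for $n=1$, so let $n\ge2$. A product of two $Z$'s in complementary non-empty sets of variables has no pole along $|s|=p$. Taking residues in the shuffle relations and applying Ree's theorem gives $\boldsymbol\rho_p(s)\in\mathrm{Lie}_{[n]}$.

It remains to show that the $(n-1)!$ functions $\rho_p(s_\sigma)$ with $\sigma(n)=n$ are linearly independent. For $n=2$ this is (6).

Let $n\ge3$ and $a<n$. No proper prefix of $s_\sigma$ contains $s_n$. So near a generic point of $\{s_a=1,\ |s|=p\}$, the function $(s_a-1)(|s|-p)Z(s_\sigma)$ is holomorphic, and the two residues commute. Thus the residue of $\rho_p(s_\sigma)$ along $s_a=1$ is zero unless $\sigma(1)=a$, in which case it is $\rho_{p-1}(s_{\sigma(2)},\dots,s_{\sigma(n)})$. Since $p-1\in\Pi_{n-1}$, induction finishes the proof. ∎

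## 4. The smaller torsor

Fix $k\in\mathbb Z^n$, and write $k_I$ for the subtuple indexed by $I$. Call a non-empty set $I\subset[n]$ *polar* if $k_I$ is a $\Pi$-word. Put
$$K_k=\sum_{I\text{ polar}}\mathrm{Lie}_I\cdot\mathcal M_{I^c}\ \subset\ \mathcal M_{[n]}.$$

**Lemma 5.** *For a linear form $\mu$ on $\mathcal M_{[n]}$, the function $\mu(\mathbf Z(s))$ is holomorphic at $k$ if and only if $\mu(K_k)=0$.*

*Proof.* By Lemma 3, near $k$ the function has at most simple poles, along the distinct hyperplanes $|s_I|=|k_I|$ with $I$ polar. It is holomorphic if and only if all the residues vanish. The residue for $I$ is
$$\mu\big(\boldsymbol\rho_{|k_I|}(s_I)\,\mathbf Z(s_{I^c})\big).$$
The two factors depend on disjoint sets of variables, so the claim follows from Lemma 4. ∎

Thus $\mathbf Z(s)\bmod K_k$ is holomorphic at $k$. Let $z_k\in\mathcal M_{[n]}/K_k$ be its value there. For a series $A$, put $A[k]=\sum_\sigma A(k_\sigma)e_\sigma$. Lemma 5 says that
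$$\alpha\in X^\flat\iff\widehat\alpha[k]\equiv z_k \pmod{K_k}\ \text{ for all non-empty }k.\tag{7}$$

The element $A[k]$ is obtained by substituting $y_m\mapsto\sum_{i:\,k_i=m}e_i$ and taking the multilinear part. So it is a Lie polynomial when $A$ is a Lie series. Moreover,
$$(AB)[k]=\sum_{I\subset[n]}A[k_I]\,B[k_{I^c}],\tag{8}$$
where $A[k_I]$ is written in the symbols $e_i$ with $i\in I$.

**Lemma 6.** *Two shuffle characters $A,A'$ satisfy $A'[k]\equiv A[k]\pmod{K_k}$ for all non-empty $k$ if and only if $A'A^{-1}\in G_\Pi$.*

*Proof.* Let $\mathcal K$ be the set of series $B$ without constant term such that $B[k]\in K_k$ for all $k$. It is closed under coefficientwise limits, and by (8) it is a right ideal. Hence
$$A'-A\in\mathcal K\iff A'A^{-1}-1\in\mathcal K\iff\log(A'A^{-1})\in\mathcal K.$$
It remains to show that the Lie series in $\mathcal K$ are exactly those in $\mathfrak g_\Pi$.

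If $\xi\in\mathfrak g_\Pi$, then $\xi[k]$ is a Lie polynomial, and it vanishes unless $[n]$ is polar. So $\xi\in\mathcal K$.

Conversely, let $\xi\in\mathcal K$ be a Lie series, and suppose that $k$ is not a $\Pi$-word. In the free Lie algebra $\mathfrak f$ on $e_1,\dots,e_n$, let $\mathfrak p$ be the span of the Lie monomials in $e_{i_1},\dots,e_{i_r}$ (repetitions allowed) with $k_{i_1}+\dots+k_{i_r}\in\Pi_r$. This is a subalgebra, and $K_k\subset\mathfrak p\,U(\mathfrak f)$. Hence $\xi[k]\in\mathfrak f\cap\mathfrak p\,U(\mathfrak f)=\mathfrak p$. Since $\mathfrak p\cap\mathcal M_{[n]}=0$, we get $\xi(k)=0$. ∎

**Proposition 7.** *For every analytic regularisation $\mathcal R$, we have $\alpha_{\mathcal R}\in X^\flat$, and $\Phi_-(\lambda)\in G_\Pi$ for all $\lambda\ne0$.*

*Proof.* By (1),
$$\Phi[k]=\sum_{j_1,\dots,j_n}\Big(\prod_i a_{k_i,j_i}\Big)\mathbf Z(k_1+\epsilon_{k_1,j_1},\dots,k_n+\epsilon_{k_n,j_n}).$$
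Modulo $K_k$, this is holomorphic at $\lambda=0$ with value $z_k$.

We show that $\Phi_-[k]\in K_k$ by induction on $n$. By (8) and the induction hypothesis,
$$\Phi_+[k]\equiv\Phi_-[k]+\Phi[k]\pmod{K_k}.$$
So $\Phi_-[k]\bmod K_k$ is both holomorphic and purely polar, hence zero. It follows that $\Phi_+[k]|_{\lambda=0}\equiv z_k$. Now apply (7), and apply Lemma 6 with $A=1$ and $A'=\Phi_-(\lambda)$. ∎

In particular $\alpha_0\in X^\flat$. Together with (7) and Lemma 6, this proves **1 ⇔ 2** in Theorem B. Lemma 1 then gives the bijection $X^\flat\to\mathbb C^{\mathrm{Lyn}_\Pi}$. Each condition in (7) involves only finitely many words, so Proposition 7 also proves **3 ⇒ 1**.

**Remark.** One cannot strengthen the definition of $X^\flat$ by allowing variables to be merged arbitrarily. By (6), near the origin $\zeta(s_1,s_2)=\frac{s_1}{12(s_1+s_2)}+G(s_1,s_2)$ with $G$ holomorphic. So $\sum_{i=1}^n\zeta(s_i,|s|-s_i)$ is holomorphic at the origin. Compatibility with it would force $\alpha(0,0)=G(0,0)+\frac1{12n}$ for every $n\ge2$, which is impossible.

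## 5. Every finite set of values is realised

Call a regularisation *polynomial* if all its germs are polynomials and only finitely many distinct $\epsilon$'s occur. The regularisation defining $\alpha_0$ is polynomial.

**Lemma 8.** *Let $\mathcal R$ be a polynomial regularisation, $k$ a $\Pi$-word of depth $n$, and $\xi$ a Lie polynomial with the content of $k$. Then there is a polynomial regularisation $\mathcal R'$ with*
$$\widehat\alpha_{\mathcal R'}=\widehat\alpha_{\mathcal R}+\xi+(\text{terms of depth}>n).$$

*Proof.* If $n=1$, then $\xi=ty_1$. Take any $\epsilon$ occurring in $\mathcal R$ and add the pair $(t\epsilon,\epsilon)$ to the letter $1$. This changes $\Phi(1)$ by $t\epsilon\,\zeta(1+\epsilon)=t+O(\lambda)$, as required.

Let $n\ge2$ and $p=|k|$. Let $V$ be the $\mathbb Q$-span of the linear coefficients of the $\epsilon$'s, and let $D\ge1$ bound their degrees. Call $c\in\mathbb C^n$ *generic over $V$* if $\sum c_i=0$ and $c_1,\dots,c_{n-1}$ are $\mathbb Q$-linearly independent modulo $V$. Such $c$ are dense in the hyperplane $\sum c_i=0$.

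Let $\theta$ be the substitution $e_i\mapsto y_{k_i}$. For generic $c$ and $q\in\mathbb Z$, let $\xi_{c,q}$ be the coefficient of $\lambda^q$ in the Laurent expansion of $\theta\boldsymbol\rho_p(k+\lambda c)$.

**Step 1: the lemma holds for $\xi=t\,\xi_{c,q}$, with any $t\in\mathbb C$.** Choose $L>2nD$ so large that $M=nL+q>D$. Put
$$\eta_i=c_i\lambda\quad(i<n),\qquad\eta_n=c_n\lambda+\lambda^M,$$
so that $\sum\eta_i=\lambda^M$. To obtain $\mathcal R'$, add the pair $(\lambda^L,\eta_i)$ to the letter $k_i$ for each $i<n$, and add $(t\lambda^L,\eta_n)$ to the letter $k_n$.

Consider a sum of exponents in which $\eta_i$ occurs $m_i$ times. If the $m_i$ are not all equal, its linear coefficient is non-zero by genericity. If they all equal $m\ge1$, it contains the term $m\lambda^M$. So $\mathcal R'$ is a regularisation.

By Lemma 3, for any word $w$ of depth $r$, the function $Z(w+u)\prod_{i\le r}(u_1+\dots+u_i)$ is holomorphic near $u=0$. A non-empty sum of old exponents vanishes to order at most $D$. Hence $\Phi(w)$ has a pole of order at most $rD$, and by (2) so does $\Phi_-(w)$.

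In depth $\le n$, the new terms of (1) are of two kinds.

*Terms that use some, but not all, of the $n$ new pairs.* Every partial sum of their exponents vanishes to order at most $D$. So these terms are $O(\lambda^{L-nD})$.

*Terms that use each new pair exactly once.* They occur only in depth $n$, and they add up to $t\lambda^{nL}\theta\mathbf Z(k+\eta)$. The proper subsums of the $\eta_i$ vanish to order exactly one, and $\eta=\lambda c+O(\lambda^M)$. Hence
$$\lambda^M\mathbf Z(k+\eta)=\boldsymbol\rho_p(k+\lambda c)+O(\lambda^{M-n}).$$
So these terms contribute $t\lambda^{-q}\theta\boldsymbol\rho_p(k+\lambda c)+O(\lambda^{nL-n})$, whose constant term is $t\xi_{c,q}$.

Now apply (2) inductively. In depth less than $n$, the expression (2) changes by $O(\lambda^{L-2nD})$. So $\Phi_-$ and $\Phi_+|_{\lambda=0}$ do not change there. In depth $n$, the constant term changes by exactly $t\xi_{c,q}$.

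**Step 2: the general case.** For any finite-dimensional $\mathbb Q$-space $V\subset\mathbb C$, the elements $\xi_{c,q}$ with $c$ generic over $V$ span the Lie polynomials with the content of $k$. Indeed, a linear form that kills them all kills the rational function $\theta\boldsymbol\rho_p$ on a dense set. By Lemma 4 it kills $\theta(\mathrm{Lie}_{[n]})$, which is the whole space.

We can therefore choose a basis $\xi_{c^{(1)},q_1},\xi_{c^{(2)},q_2},\dots$ of that space, one element at a time, with each $c^{(\nu)}$ generic over the span of $V$ and the entries of the earlier $c$'s. Expand $\xi$ in this basis and apply Step 1 repeatedly. ∎

*Proof of **2 ⇒ 3** in Theorem B.* Let $\alpha\in T^\flat\alpha_0$. Fix a finite set of letters containing all letters of all contractions of the given words, and set the other $y_k$ equal to zero.

Suppose that $\mathcal R$ is polynomial and that $\widehat\alpha_{\mathcal R}=\widehat\alpha$ in depth less than $n$. By Section 4, $\widehat\alpha=\exp(\xi)\widehat\alpha_{\mathcal R}$ with $\xi\in\mathfrak g_\Pi$. Then $\xi$ has no terms of depth less than $n$, and the depth-$n$ part of $\widehat\alpha-\widehat\alpha_{\mathcal R}$ is that of $\xi$. This is a finite sum of Lie polynomials, each with the content of a $\Pi$-word. Lemma 8 corrects them one at a time. Starting from $\alpha_0$, we reach any prescribed depth. ∎

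## 6. Explicit equations and arithmetic

Let $\mathcal Z$ be the $\mathbb Q$-algebra of classical multiple zeta values. We first check that the expansions defining $\kappa$ exist and have coefficients in $\mathcal Z$.

A summation variable with a non-positive letter can be summed out by Faulhaber's formula. So each $\zeta_N(w)$ is a $\mathbb Q[N]$-combination of truncated sums with positive letters. For positive letters, the Euler–Maclaurin formula gives the expansion by induction on the depth. All its coefficients except the constant term are rational combinations of coefficients of lower depth. The constant term is the quasi-shuffle regularised multiple zeta value, which lies in $\mathcal Z$ [IKZ]. Hence $\kappa(w)\in\mathcal Z$.

Since $H_N^{-1}=E_{-1}(1)\cdots E_{-1}(N)$, the series $\kappa$ is the constant term of $H_N^{-1}$.

**Lemma 9.** *Let $\alpha\in X^\flat$ and $x=N+\frac12$. Up to $o(1)$, the sequence $(\widehat\alpha H_N^{-1})(w)$ is a finite combination of terms $x^m\log^lx$ with $m\in\{d(w),d(w)-2,d(w)-4,\dots\}$.*

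*Proof.* On $\Pi$-words, $d$ is even and non-negative. So the property is preserved by left multiplication by $G_\Pi$, and we may take $\alpha=\alpha_0$.

Write $F^\lambda(k_1,\dots,k_r)=F(k_1+\lambda,\dots,k_r+\lambda)$, so that $\Phi=Z^\lambda$. Work in depth $\le n$, on the circle of radius $1/(2n)$ about $\lambda=0$. No factor of $q_J$ vanishes on this circle, and the only possible pole inside is $\lambda=0$. For large $J$, estimate (5) gives, uniformly on the circle,
$$\Phi_+\,(H_N^\lambda)^{-1}=\Phi_-\,R_J(x)^\lambda+o(1).$$
The left side is holomorphic in the disc. Averaging over the circle gives
$$(\widehat\alpha_0H_N^{-1})(w)=\sum_{uv=w}\ \sum_{j<J,\ j\text{ even}}x^{d(v)-j}\,[\lambda^0]\Big(\Phi_-(u)\,r_j^\lambda(v)\,x^{-\ell(v)\lambda}\Big)+o(1).$$
Each constant term $[\lambda^0](\cdots)$ is a polynomial in $\log x$. By Proposition 7, only prefixes with $d(u)\in\{0,2,4,\dots\}$ contribute. Since $d(v)=d(w)-d(u)$, the lemma follows. ∎

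*End of the proof of Theorem B.* Taking constant terms in Lemma 9 proves **1 ⇒ 4**.

Suppose that $\alpha$ satisfies condition 4. The series with constant term $1$ supported on words with $d(w)\in\{0,2,4,\dots\}$ form a group. It contains $\widehat\alpha\kappa$ and $\widehat\alpha_0\kappa$, hence also
$$\widehat\alpha\,\widehat\alpha_0^{-1}=(\widehat\alpha\kappa)(\widehat\alpha_0\kappa)^{-1}.$$
This shuffle character also vanishes on all letters $k\ne1$, so it lies in $G_\Pi$. This proves **4 ⇒ 2**.

The assertion about values follows by induction on the depth. It is clear in depth one. Let $\ell(w)\ge2$. If $w$ is not a $\Pi$-word, condition 4 gives
$$\widehat\alpha(w)=-\sum_{uv=w,\ v\ne\emptyset}\widehat\alpha(u)\kappa(v).$$
If $w$ is a $\Pi$-word, it is a rational combination of Lyndon $\Pi$-words of the same depth and proper shuffle products. In both cases we conclude because $\widehat\alpha-\alpha$, evaluated on any word, is a rational combination of values of lower depth. ∎

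## 7. Proof of Theorem C

Let $\tau$ be the automorphism of the algebra of series defined by $(\tau A)(w)=(-1)^{d(w)}A(w)$. Thus $\tau y_k=(-1)^{k-1}y_k$.

**(a)** Set $y_k=0$ for $k>0$. By Faulhaber's formula, there is a series $H(x)$ with polynomial coefficients such that $H(N+\frac12)=H_N$ for all $N\ge0$. It satisfies the polynomial identity
$$H(x+\tfrac12)=\exp\Big(\sum_{a\ge0}x^ay_{-a}\Big)H(x-\tfrac12).$$
Since $H(\frac12)=1$, putting $x=0$ gives $H(-\frac12)=\exp(-y_0)$.

Let $\alpha\in X^\flat$ and $Q(x)=\widehat\alpha H(x)^{-1}$. By Lemma 9, the polynomial $Q(x)(w)$ has the parity of $d(w)$. That is, $Q(-x)=\tau Q(x)$. At $x=\frac12$ this reads
$$\widehat\alpha\exp(y_0)=\tau\widehat\alpha.$$
Since $\tau y_0=-y_0$, the shuffle character $\widehat\alpha\exp(y_0/2)$ is fixed by $\tau$. Its logarithm is therefore supported on words with $d(w)$ even. Its depth-one part is $\sum_{a\ge1}\zeta(-a)y_{-a}$, because $\zeta(0)=-\frac12$. This gives the formula.

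Conversely, let $A$ be any series of the stated form. Then $A\widehat\alpha_0^{-1}$ is fixed by $\tau$ and has no terms of depth one. As all its letters are non-positive, it lies in $G_\Pi$. Letting this element act on $\alpha_0$ gives an element of $X^\flat$ with the required restriction.

**(b)** The constructions in question replace $m^a$, for $a\ge1$, by $g(m,\lambda)^a$ in the nested sums, and then apply minimal subtraction. Here
$$g(x,\lambda)=x\,\mathrm e^{\lambda x}\ \text{ in [GZ]},\qquad g(x,\lambda)=\mathrm e^{t\lambda x}\,\frac{\mathrm e^{\lambda x}-1}{\lambda},\quad\operatorname{Re}t>0,\ \text{ in [EMS]}.$$
The sums converge for $\lambda<0$. Denote the regularised character by $\psi(\lambda)$.

In both cases $g(0,\lambda)=0$ and $g(-x,-\lambda)=-g(x,\lambda)$. So the series $f(x,\lambda)=\sum_{a\ge1}g(x,\lambda)^ay_{-a}$ satisfies
$$f(0,\lambda)=0,\qquad\tau f(-x,-\lambda)=-f(x,\lambda).\tag{9}$$

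Let $\mathcal E$ be the non-unital algebra of finite sums $\sum_rP_r(x)\mathrm e^{r\lambda x}$, where $\operatorname{Re}r>0$ and each $P_r$ is a polynomial with coefficients meromorphic in $\lambda$. The operator $F\mapsto F(x-\frac12)-F(x+\frac12)$ is bijective on $\mathcal E$. Indeed, for each $r$ it is triangular, with non-zero diagonal entry $\mathrm e^{-r\lambda/2}-\mathrm e^{r\lambda/2}$.

By induction on the depth, there is a unique series $S(x,\lambda)$, with constant term $1$ and all other coefficients in $\mathcal E$, such that
$$S(x-\tfrac12,\lambda)=S(x+\tfrac12,\lambda)\exp f(x,\lambda).$$
For generic $\lambda<0$ we have $S(x,\lambda)\to1$ as $x\to+\infty$. Iterating the equation therefore gives $\widehat\psi(\lambda)=S(\frac12,\lambda)$. This also equals $S(-\frac12,\lambda)$, since $f(0,\lambda)=0$.

By (9), the series $\tau S(-x,-\lambda)$ solves the same equation, so it equals $S(x,\lambda)$. Hence $\tau\widehat\psi(-\lambda)=\widehat\psi(\lambda)$.

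By uniqueness, the Birkhoff factorisation commutes with $\psi\mapsto\widehat\psi$, with $\tau$, and with $\lambda\mapsto-\lambda$. The renormalised character $\alpha$ therefore satisfies $\tau\widehat\alpha=\widehat\alpha$. Its depth-one values are $\zeta(-a)$ by [GZ, EMS]. So $\widehat\alpha$ is given by the formula in (a) with $y_0=0$, and $\alpha$ extends to an element of $X^\flat$. ∎

## References

[AET] S. Akiyama, S. Egami, Y. Tanigawa, *Analytic continuation of multiple zeta-functions and their values at non-positive integers*, Acta Arith. 98 (2001), 107–116.

[CK] A. Connes, D. Kreimer, *Renormalization in quantum field theory and the Riemann–Hilbert problem I*, Comm. Math. Phys. 210 (2000), 249–273.

[EMS] K. Ebrahimi-Fard, D. Manchon, J. Singer, *Renormalisation of $q$-regularised multiple zeta values*, arXiv:1508.02144.

[EMSZ] K. Ebrahimi-Fard, D. Manchon, J. Singer, J. Zhao, *Renormalisation group for multiple zeta values*, arXiv:1511.06720.

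[GZ] L. Guo, B. Zhang, *Renormalization of multiple zeta values*, arXiv:math/0606076.

[H] M. E. Hoffman, *Quasi-shuffle products*, J. Algebraic Combin. 11 (2000), 49–68.

[IKZ] K. Ihara, M. Kaneko, D. Zagier, *Derivation and double shuffle relations for multiple zeta values*, Compos. Math. 142 (2006), 307–338.

[Km] Y. Komori, *Finite multiple zeta values, symmetric multiple zeta values and unified multiple zeta functions*, Tohoku Math. J. 73 (2021).

[Ko] N. Komiyama, *Relationship between renormalized values of shuffle type and of harmonic type of multiple zeta functions*, arXiv:2104.00153.

[MP] D. Manchon, S. Paycha, *Nested sums of symbols and renormalised multiple zeta values*, arXiv:math/0702135.

[OY] M. Ono, S. Yamamoto, *On the refined Kaneko–Zagier conjecture for general integer indices*, arXiv:2202.06789.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

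[Sa] B. Saha, *Multiple Stieltjes constants and Laurent type expansion of the multiple zeta functions at integer points*, arXiv:1902.04389.
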